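\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\floatstyle{ruled}
\newfloat{program}{thp}{lop}
\floatname{program}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sdp}{\Phi^{\mathrm{SDP}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sep}{\operatorname{sep}}

\title{\bf Approximating Sparsest Cut on Abelian Cayley Graphs\\ via Residual Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a constant factor approximation for sparsest cut on all Abelian Cayley graphs in subexponential time. For any $\gamma\in(0,1/2]$, given a weighted Cayley graph of an Abelian group of order $n$, we find a cut whose sparsity is $O(\log(1/\gamma))$ times the optimum in time $\exp(O(n^\gamma\log n))$. This answers a question of d'Orsi, Jones, Ruotolo, Vadhan and Zhang, who obtained subexponential time for degree $o(\log n/\log\log n)$. We also give a $(1+\eps)$-approximation in time $\exp(n^{1-c(\eps)})$, again for every degree. Whether polynomial time suffices for a constant factor remains open.

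Our proof starts from the seed based $\ell_1$-embedding of Lasserre solutions due to Guruswami and Sinop. Their analysis needs a graph with few small eigenvalues, and ours may have polynomially many. We therefore study the Fourier spectrum of what the seeds fail to capture. If this residual spectrum has small mass, threshold rounding succeeds. Otherwise it is spread over many characters, and the quotient of two of them defines a sparse cut.
\end{abstract}

\section{Introduction}
Sparsest cut asks for the bottleneck of a graph. No constant factor approximation is known for it on general graphs, even in time $\exp(n^{0.99})$. Cayley graphs of Abelian groups are a natural place to look for one. They include cycles, tori, hypercubes and the graphs of linear codes. Their spectra are explicit, but they can expand poorly and have polynomially many small eigenvalues.

Let us state the problem precisely. We are given an Abelian group $\Gamma$ of order $n$, by its addition table, and weights $w:\Gamma\to\R_+$ with $w_0=0$ and $w_g=w_{-g}$. The Cayley graph joins $x$ to $x+g$ by an edge of weight $w_g$. Its set of \emph{generators} is $S=\{s:w_s>0\}$ and its \emph{degree} is $d=|S|$. We assume that the graph is connected. For $T\subseteq\Gamma$, let $\delta_T(g)$ be the fraction of $x\in\Gamma$ for which exactly one of $x,x+g$ lies in $T$. The \emph{sparsity} of a nonempty proper subset $T$ is
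\begin{equation}\label{eq:sparsity}
\Phi_T=\frac{\sum_{s\in S}w_s\,\delta_T(s)}{\E_{g\in\Gamma}\,\delta_T(g)}
=\frac{n\cdot w(T,\Gamma\setminus T)}{|T|\,|\Gamma\setminus T|},
\end{equation}
and $\Phi^\ast=\min_T\Phi_T$. After normalization, sparsity and conductance differ by a factor of at most $2$.

Trevisan asked whether $\Phi^\ast$ can be approximated within a constant factor in polynomial time~\cite{OT}. D'Orsi, Jones, Ruotolo, Vadhan and Zhang~\cite{DJRVZ} conjectured that it can, and singled out a subexponential time algorithm as an open first step. Our main result is such an algorithm.

\begin{theorem}\label{thm:main}
Given a weighted Abelian Cayley graph on $n$ vertices and $\gamma\in(0,1/2]$, one can deterministically find a set $T$ with
\[
\Phi_T\le O(\log(1/\gamma))\cdot\Phi^\ast
\]
in time $\exp(O(n^\gamma\log n))$. The implied constants are absolute.
\end{theorem}

The same bound holds for the integrality gap of $O(n^\gamma)$ levels of the Lasserre hierarchy on these graphs. With a larger exponent we obtain an approximation scheme.

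\begin{theorem}\label{thm:scheme}
For every $\eps>0$ there are $c>0$ and a randomized algorithm that, given a weighted Abelian Cayley graph on $n$ vertices, runs in time $O(\exp(n^{1-c}))$ and with probability at least $2/3$ finds a set $T$ with $\Phi_T\le(1+\eps)\Phi^\ast$.
\end{theorem}

Running times omit a factor polynomial in the bit length of the weights. We do not prove the polynomial time conjecture.

\subsection{Previous approximation algorithms for sparsest cut}
On general graphs, the best ratio known in polynomial time is $O(\sqrt{\log n})$~\cite{ARV}, and a recent preprint claims that every constant ratio is NP-hard~\cite{OAI}. Manurangsi and Trevisan~\cite{MT} achieve ratio $O(r)$ in time $2^{n/2^{r^2}}n^{O(1)}$, which is still $2^{\Omega(n)}$ for constant $r$. Arora, Barak and Steurer~\cite{ABS} gave subexponential algorithms for unique games and small set expansion, but these lose a square root in the expansion. A conjecture of Steurer that would have given a constant factor for sparsest cut in subexponential time was recently refuted~\cite{EO}.

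Guruswami and Sinop~\cite{GS} give a $(1+\eps)$-approximation in time exponential in the number of Laplacian eigenvalues below $O(\Phi^\ast/\eps)$. Their theorem allows arbitrary demands, and its proof is the starting point of this paper.

For unweighted Abelian Cayley graphs, a Buser inequality shows that the second eigenvector gives ratio $O(\sqrt d)$~\cite{KKRT,OT}. The closest earlier work is~\cite{DJRVZ}, which gives a $(1+\eps)$-approximation in time $n^{O(1)}\exp((d/\eps)^{O(d)})$. This is subexponential for $d=o(\log n/\log\log n)$. Stamoulis~\cite{Sta} shows that the Goemans--Linial relaxation is exact for groups of exponent at most four, and gives a family on which its gap is $16/15$. Basu, Kothari, Meka and Tudose~\cite{BKMT} show that the degree can always be reduced to $O(\log n)$. We use their theorem, but it does not suffice alone: at degree $\Theta(\log n)$ the two bounds in terms of $d$ give ratio $O(\sqrt{\log n})$ or a running time worse than exhaustive search.

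\subsection{Overview of Our Contributions}
\paragraph{Main Contributions.}
The rounding in~\cite{GS} labels a few \emph{seed edges} and thresholds the conditional marginals of all vertices. The numerator of~\eqref{eq:sparsity} does not increase. The denominator loses at most the part of the solution that is orthogonal to the seed vectors. In~\cite{GS} this part is shown to be small by column selection and an assumption on the eigenvalues.

We make no such assumption. We show that, after choosing $k$ random seed edges, no single character carries more than an $O(1/k)$ share of the denominator in the orthogonal part. So when threshold rounding fails, we are left with a distribution on characters that has high entropy and is controlled by the SDP distances. Our contribution is two ways of turning such a distribution into a cut. For $k=n^\gamma$, a pigeonhole argument gives one good character. For $k=n^{1-c}$, the group splits into small blocks that can be rounded independently.

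\paragraph{Comparison with Subspace Enumeration.}
The algorithm of~\cite{DJRVZ} searches a low eigenspace, so it needs an upper bound on the dimension of that space. At degree $\Theta(\log n)$, even the second eigenvalue can have multiplicity $n^{\Omega(1)}$~\cite{DJRVZ}. In our analysis a large dimension is useful, since it is what makes the pigeonhole argument work. A dichotomy of this general kind also underlies~\cite{ABS}. There the high dimensional case loses a square root, and here it loses a constant factor.

\paragraph{Earlier Ideas We Use.}
Lemma~\ref{lem:embed} is from~\cite{GS}. Lemma~\ref{lem:flat} is column sampling in the manner of~\cite{FKV}, applied to one character at a time. Comparing an edge with a longer path by the triangle inequality also drives the arguments of~\cite{OT,DJRVZ}, and Lemma~\ref{lem:tail} combines it with the classical tail bound for characteristic functions. Section~\ref{sec:blocks} uses Chang's lemma~\cite{Chang}, minimal representations of sums as in~\cite{NR}, the random partitions of~\cite{CKR}, and independent rounding after conditioning as in~\cite{BRS}. We prove all of these in the forms we need.

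\section{Preliminaries}
Logarithms written $\ln$ and entropies are to base $e$. Expectations over $x,g\in\Gamma$ are uniform.

\paragraph{Characters.}
A character is a homomorphism $\chi$ from $\Gamma$ to the unit circle, and $\chi_0$ is the trivial one. The $n$ characters can be listed in polynomial time. We write $\chi(g)=e^{2\pi i\theta_\chi(g)}$ with $\theta_\chi(g)\in(-1/2,1/2]$. For a map $x\mapsto F_x$ into a real inner product space, let $\widehat F(\chi)=\E_x\overline{\chi(x)}F_x$, a vector in the complexified space. Orthogonality of characters gives
\begin{equation}\label{eq:parseval}
\E_x\langle F_x,F_{x+g}\rangle=\sum_\chi\|\widehat F(\chi)\|^2\re\chi(g).
\end{equation}

\paragraph{Sparsifiers.}
The Laplacian eigenvalues of the Cayley graph are $\lambda_\chi(w)=\sum_sw_s(1-\re\chi(s))$. By~\eqref{eq:parseval},
\begin{equation}\label{eq:energy}
\sum_sw_s\,\E_x\|F_x-F_{x+s}\|^2=2\sum_\chi\|\widehat F(\chi)\|^2\lambda_\chi(w).
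\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{BKMT}}]\label{thm:sparse}
For each $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. Every weighted Abelian Cayley graph $(\Gamma,w)$ has a weighted Cayley graph $(\Gamma,w')$ of degree at most $C_\eps\ln n$ such that
$(1-\eps)\lambda_\chi(w)\le\lambda_\chi(w')\le(1+\eps)\lambda_\chi(w)$ for all $\chi$. It can be computed in randomized polynomial time.
\end{theorem}

By~\eqref{eq:energy}, passing to $w'$ changes the sparsity of each cut, and the value of each SDP solution below, by a factor in $[1-\eps,1+\eps]$.

\paragraph{Random Cuts.}
All our roundings are analyzed through the following standard fact.

\begin{claim}\label{clm:ratio}
Let $T$ be a random set for which the numerator $\sum_sw_s\delta_T(s)$ has mean at most $a$ and the denominator $\E_g\delta_T(g)$ has mean at least $b>0$. Then some outcome is a nonempty proper subset with $\Phi_T\le a/b$. If $a>0$ and $\eps\in(0,1]$, then $\Phi_T\le(1+\eps)a/b$ with probability at least $\eps b/2$.
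\end{claim}
\begin{proof}
Let $\lambda>a/b$. Outcomes with $\Phi_T>\lambda$ contribute at most $a/\lambda$ to the mean denominator, and $\emptyset$ and $\Gamma$ contribute nothing. The denominator is at most $1$, so the other outcomes have probability at least $b-a/\lambda>0$. Let $\lambda$ decrease to $a/b$ for the first statement, and take $\lambda=(1+\eps)a/b$ for the second.
\end{proof}

A \emph{cut of $\chi$} is the preimage under $\chi$ of a half-open half circle. Each character has $O(n)$ cuts. Put $N(\chi)=\sum_sw_s|\theta_\chi(s)|$.

\begin{claim}\label{clm:char}
Every character $\chi\ne\chi_0$ has a cut $T$ with $\Phi_T\le2\pi N(\chi)$.
\end{claim}
\begin{proof}
A uniformly random half circle separates $x$ from $x+g$ with probability $2|\theta_\chi(g)|$. The mean numerator is therefore $2N(\chi)$. Since $1=\E_g(1-\re\chi(g))\le2\pi\E_g|\theta_\chi(g)|$, the mean denominator is at least $1/\pi$. Apply Claim~\ref{clm:ratio}.
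\end{proof}

\subsection{Lasserre Hierarchy}
We use one variable $X_x$ for each $x\in\Gamma$, with $X_x^2=X_x$.

\begin{definition}[\cite{Las}]
A \emph{level $r$ solution} is a linear functional $\pE$ on polynomials of degree at most $2r$ such that $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p\le r$.
\end{definition}

We regard polynomials of degree at most $r$ as vectors with inner product $\langle p,q\rangle=\pE pq$, identifying those at distance zero. For $|A|\le r$, the numbers $\pE\,\mathbf 1\{X_A=\alpha\}$ form a probability distribution on labelings $\alpha\in\{0,1\}^A$, and these local distributions are consistent. In particular $\|X_x-X_y\|^2$ is the local probability that $X_x\ne X_y$. Define
\[
\delta(g)=\E_x\|X_x-X_{x+g}\|^2,\qquad\sigma=\E_g\delta(g),\qquad
\sdp=\frac1\sigma\sum_sw_s\delta(s).
\]
For $r\ge3$, the local distributions on triples give $\delta(g+h)\le\delta(g)+\delta(h)$. Hence
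\begin{equation}\label{eq:triangle}
\delta(tg)\le t\,\delta(g)\qquad(t=1,2,\dots).
\end{equation}

To \emph{solve the relaxation}, we minimize $\sum_sw_s\delta(s)$ subject to $\sigma=2m(n-m)/n^2$ for each $m=1,\dots,\lfloor n/2\rfloor$, and keep the solution of least value $\sdp$. This takes time $n^{O(r)}$ and gives $\sdp\le\Phi^\ast$ and $\sigma\ge1/n$. As usual, we ignore the exponentially small error of the SDP solver.

\section{Our Algorithm and Its Analysis}
Algorithm~\ref{alg:main} tries two families of cuts. For a set $A$ and a labeling $\alpha$ of $A$ with positive probability, let $p_x(\alpha)$ be the local probability that $X_x=1$ given $X_A=\alpha$.

\begin{program}[h]
\caption{$T=\textsc{Approximate-SC}(w,k)$, in time $n^{O(k)}$.}\label{alg:main}
\textbf{Input:} Weights $w$ on $\Gamma$ and an integer $k\ge64$.\\
\textbf{Output:} A set $T\subset\Gamma$, whose sparsity is bounded in Theorem~\ref{thm:round}.\\
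\textbf{Procedure:}
\begin{enumerate}\itemsep=0pt
\item Solve the level $3k$ relaxation.
\item List the \emph{threshold cuts} $\{x:p_x(\alpha)\ge\tau\}$, for all $A$ with $|A|\le2k$, all labelings $\alpha$ of $A$ with positive probability, and all $\tau\in[0,1]$.
\item List all cuts of all nontrivial characters.
\item Return the sparsest nonempty proper subset that was listed.
\end{enumerate}
\end{program}

\subsection{Intuition Behind Our Rounding}
Suppose that threshold rounding fails. Then the seeds leave much variance unexplained, and its Fourier decomposition is a distribution $\beta$ on characters. One would like to sample a character from $\beta$ and apply Claim~\ref{clm:char}. By~\eqref{eq:triangle}, each angle $\theta_\chi(s)$, suitably scaled, exceeds $t$ with probability at most $1/t$. This just fails to bound its mean, and with many generators a typical sample may have some very large angles.

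Large angles are rare, however, so they can be described with few bits. The distribution $\beta$ has more entropy than that. We can thus find two different characters whose large angles nearly agree. In their quotient these angles cancel.

\subsection{Seed Based $\ell_1$-embedding}
Fix a level $3k$ solution with $\sigma>0$, and a set $A$ of at most $2k$ vertices. Let $\Pi$ be the orthogonal projection onto the polynomials in the variables of $A$. The indicators $\mathbf 1\{X_A=\alpha\}$ are orthogonal and span this space, so $\Pi X_x=\sum_\alpha p_x(\alpha)\mathbf 1\{X_A=\alpha\}$. The \emph{residual vector} of $x$ is $Y_x=X_x-\Pi X_x$. With $\alpha$ drawn from the local distribution on $A$,
\begin{equation}\label{eq:cov}
\langle Y_x,Y_y\rangle=\pE X_xX_y-\E_\alpha\,p_x(\alpha)p_y(\alpha).
\end{equation}
The map $x\mapsto p_x$ is an embedding into $\ell_1$, and its distortion is governed by the residual vectors.

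\begin{lemma}[\cite{GS}]\label{lem:embed}
For all $x,y\in\Gamma$,
\[
\|X_x-X_y\|^2-\|Y_x-Y_y\|^2\le\E_\alpha|p_x(\alpha)-p_y(\alpha)|\le\|X_x-X_y\|^2.
\]
\end{lemma}
\begin{proof}
The quantity $|p_x(\alpha)-p_y(\alpha)|$ is at most the conditional probability that $X_x\ne X_y$, which gives the upper bound. It is also at least its own square. Finally, $\E_\alpha(p_x-p_y)^2=\|\Pi(X_x-X_y)\|^2$, which is the left hand side by Pythagoras.
\end{proof}

\subsection{Choosing Seed Edges}
We choose $k$ independent uniform pairs $(u_i,u_i')\in\Gamma^2$ as seed edges, and let $A$ be the set of their endpoints.

\begin{definition}[Residual spectrum]
The \emph{residual spectrum} is $b_\chi=\E_A\|\widehat Y(\chi)\|^2$, and its \emph{mass} is $\nu=\sum_\chi b_\chi$. We also write
\[
K(g)=\E_A\E_x\langle Y_x,Y_{x+g}\rangle=\sum_\chi b_\chi\re\chi(g),
\]
where the equality is~\eqref{eq:parseval}. If $\nu>0$, let $\beta$ be the distribution on characters with $\beta(\chi)=b_\chi/\nu$.
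\end{definition}

Note that $K(0)=\nu$, that $K(g)=K(-g)\le\nu$, and that $\E_gK(g)=b_{\chi_0}\ge0$. Projections do not increase distances, so
\begin{equation}\label{eq:K}
2(\nu-K(g))=\E_A\E_x\|Y_x-Y_{x+g}\|^2\le\delta(g).
\end{equation}

A residual spectrum of small mass is the case handled by~\cite{GS}.

\begin{lemma}\label{lem:threshold}
If $\nu<\sigma/2$, some threshold cut has sparsity at most $\sdp/(1-2\nu/\sigma)$.
\end{lemma}
\begin{proof}
Choose $A$ and $\alpha$ as above and $\tau$ uniformly from $[0,1]$. Given $A$, the threshold cut separates $x$ from $y$ with probability $\E_\alpha|p_x-p_y|$. By Lemma~\ref{lem:embed}, the mean numerator is at most $\sigma\sdp$. By the same lemma and~\eqref{eq:K}, the mean denominator is at least $\sigma-2(\nu-b_{\chi_0})\ge\sigma-2\nu$. Apply Claim~\ref{clm:ratio}.
\end{proof}

Whatever its mass, the residual spectrum is flat.

\begin{lemma}\label{lem:flat}
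Every character satisfies $b_\chi\le\sigma/k$. Moreover $\nu\le\sigma$.
\end{lemma}
\begin{proof}
For $\chi\ne\chi_0$, let $Z_i=\overline{\chi(u_i)}(X_{u_i}-X_{u_i'})$. This random vector has mean $\widehat X(\chi)$, and $\E\|Z_i\|^2=\sigma$. For $\chi=\chi_0$, let $Z_i=X_{u_i}$, which has mean $\widehat X(\chi_0)$ and variance $\sigma/2$. In both cases $Z=\frac1k\sum_iZ_i$ satisfies $\E\|\widehat X(\chi)-Z\|^2\le\sigma/k$. Since $\Pi Z=Z$,
\[
\|\widehat Y(\chi)\|=\|(I-\Pi)(\widehat X(\chi)-Z)\|\le\|\widehat X(\chi)-Z\|.
\]
This proves the first statement. Averaging~\eqref{eq:K} over $g$ gives $\nu\le b_{\chi_0}+\sigma/2\le\sigma$.
\end{proof}

\subsection{Choosing a Character}
In this subsection $\nu>0$. We first bound the angles of a character drawn from $\beta$.

\begin{lemma}\label{lem:tail}
For all $s\in\Gamma$ and $\tau>0$,
\[
\Pr_{\chi\sim\beta}\big[\,|\theta_\chi(s)|\ge\tau\,\big]\le\frac{\delta(s)}{\nu\tau}.
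\]
\end{lemma}
\begin{proof}
We may assume that $\tau\le1/2$. Let $m=\lceil1/\tau\rceil$, so that $m+1\le2/\tau$. Consider the nonnegative random variable $W=\frac1m\sum_{t=1}^m(1-\re\chi(ts))$. If $|\theta_\chi(s)|\ge\tau$, then
\[
\Big|\sum_{t=1}^m\chi(s)^t\Big|\le\frac1{|\sin\pi\theta_\chi(s)|}\le\frac1{2\tau}\le\frac m2,
\]
and hence $W\ge1/2$. On the other hand, \eqref{eq:K} and \eqref{eq:triangle} give
\[
\E W=\frac1m\sum_{t=1}^m\frac{\nu-K(ts)}\nu\le\frac1m\sum_{t=1}^m\frac{t\,\delta(s)}{2\nu}
=\frac{(m+1)\delta(s)}{4\nu}\le\frac{\delta(s)}{2\nu\tau}.
\]
The lemma follows from Markov's inequality.
\end{proof}

For $s\in S$, define the scaled angle $y_s(\chi)=\nu\,\theta_\chi(s)/\delta(s)$. If $\delta(s)=0$, then $\theta_\chi(s)=0$ almost surely by Lemma~\ref{lem:tail}, and we put $y_s=0$. In either case
\begin{equation}\label{eq:tail}
\Pr_{\chi\sim\beta}[\,|y_s|\ge t\,]\le1/t\qquad(t>0).
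\end{equation}
Fix $L\ge2$. Let $q_s(\chi)$ be the integer nearest to $y_s(\chi)/L$, with ties rounded up. The vector $q=(q_s)_{s\in S}$ is our description of the large angles.

\begin{claim}\label{clm:entropy}
For $\chi\sim\beta$, the entropy of $q(\chi)$ is at most $9d/\sqrt L$.
\end{claim}
\begin{proof}
By subadditivity it suffices to show $H(q_s)\le9/\sqrt L$. If $|q_s|\ge j$ for an integer $j\ge1$, then $|y_s|\ge jL/2$. So~\eqref{eq:tail} gives $\Pr[|q_s|\ge t]\le2/(tL)$ for all real $t\ge1$, and
\[
\E\ln\max\{1,|q_s|\}=\int_1^\infty\Pr[|q_s|\ge t]\,\frac{dt}t\le\frac2L.
\]
Let $\mu$ be the distribution on the integers with $\mu(0)=1-1/L$ and $\mu(j)=1/(2L|j|(|j|+1))$ for $j\ne0$. Then $\ln(1/\mu(0))\le2/L$ and $\mu(j)\ge1/(4Lj^2)$ for $j\neq0$. By Gibbs' inequality,
\[
H(q_s)\le\E\ln\frac1{\mu(q_s)}\le\frac2L+\frac2L\ln(4L)+\frac4L\le\frac9{\sqrt L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pigeon}
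Let $k\ge64$ and $L=\max\{2,(36d/\ln k)^2\}$. If $\nu\ge\sigma/4$, some nontrivial character $\psi$ satisfies $N(\psi)\le32(1+\ln L)\sdp$.
\end{lemma}
\begin{proof}
Call the level sets of $q$ \emph{cells}. Draw $\chi$ from $\beta$, and then draw $\chi'$ from $\beta$ conditioned on the cell of $\chi$. Each of $\chi,\chi'$ has distribution $\beta$. Put $\psi=\chi\overline{\chi'}$.

We first show that $\psi$ is often nontrivial. By Claim~\ref{clm:entropy}, the nonnegative variable $\ln(1/\beta(\text{cell of }\chi))$ has mean at most $\frac14\ln k$. So with probability at least $1/2$ the cell has mass at least $k^{-1/2}$. By Lemma~\ref{lem:flat}, each character has mass at most $4/k$. In such a cell, therefore, $\chi'=\chi$ with probability at most $4/\sqrt k\le1/2$. Thus $\Pr[\psi\ne\chi_0]\ge1/4$.

Next we bound $\E N(\psi)$. Write $y_s=y_s(\chi)$ and $y'_s=y_s(\chi')$. The two characters share a cell, so $|y_s-y_s'|\le L$. Consequently
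\[
|y_s-y_s'|\le\min\{L,|y_s|\}+\min\{L,|y_s'|\}.
\]
By~\eqref{eq:tail}, each term on the right has mean at most $\int_0^L\min\{1,1/t\}\,dt=1+\ln L$. Since $|\theta_\psi(s)|\le|\theta_\chi(s)-\theta_{\chi'}(s)|$,
\[
\E N(\psi)\le\sum_s\frac{w_s\delta(s)}\nu\,\E|y_s-y_s'|\le2(1+\ln L)\frac\sigma\nu\sdp\le8(1+\ln L)\sdp.
\]
Conditioning on $\psi\ne\chi_0$ multiplies this bound by at most $4$.
\end{proof}

We can now combine the two cases.

\begin{theorem}\label{thm:round}
Fix $k\ge64$ and any level $3k$ solution with $\sigma>0$. For any weights $w$ of degree $d$, Steps 2 and 3 of Algorithm~\ref{alg:main} list a set $T$ with
\[
\Phi_T\le64\pi(1+\ln L)\,\sdp,\qquad L=\max\{2,(36d/\ln k)^2\},
\]
where both sides are evaluated with the weights $w$.
\end{theorem}
\begin{proof}
If $\nu<\sigma/4$, Lemma~\ref{lem:threshold} gives a threshold cut of sparsity at most $2\sdp$. Otherwise apply Lemma~\ref{lem:pigeon} and Claim~\ref{clm:char}.
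\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} on $w$ with $k=\max\{64,\lceil n^\gamma\rceil\}$. This takes time $n^{O(k)}=\exp(O(n^\gamma\log n))$. For the analysis only, let $w'$ be given by Theorem~\ref{thm:sparse} with $\eps=1/2$. Its degree is at most $C_{1/2}\ln n\le(C_{1/2}/\gamma)\ln k$. Apply Theorem~\ref{thm:round} to the computed solution and the weights $w'$. The list does not depend on the weights once the solution is fixed. It therefore contains a set $T$ with
\[
\Phi_T(w)\le2\Phi_T(w')\le O(\log(1/\gamma))\,\sdp(w')\le O(\log(1/\gamma))\,\sdp(w).
\]
Since $\sdp(w)\le\Phi^\ast$, this proves the theorem and the bound on the integrality gap.
\end{proof}

\section{Using Block Rounding for an Approximation Scheme}\label{sec:blocks}
We now prove Theorem~\ref{thm:scheme}. It suffices to obtain ratio $1+O(\eps)$ for each fixed $\eps\in(0,1/4]$. By Theorem~\ref{thm:sparse}, we may assume that $d\le C\ln n$, where $C=\max\{C_\eps,2/\eps\}$. Choose $\kappa\in(0,1)$, depending only on $\eps$, so small that
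\begin{equation}\label{eq:kappa}
\kappa\ln\big(4e^2(1+C/\kappa)^2\big)\le1/2,
\end{equation}
and set
\[
c=\kappa\eps^2/8,\qquad k=\lceil n^{1-c}\rceil,\qquad D=\kappa\ln n,\qquad R=\eps^{-1}\ln n.
\]
We assume that $n^c\ge1/\eps$, $\sqrt n\ge2/\eps$ and $D\ge1$, since graphs of bounded size can be solved exhaustively. Then $k\ge\sqrt n$ and $R+2\le C\ln n$.

Solve the level $3k$ relaxation, and compute $K$ by going through all choices of seed edges. If $\nu<\eps\sigma$, Lemma~\ref{lem:threshold} gives a threshold cut of sparsity at most $\Phi^\ast/(1-2\eps)$. For the rest of the section assume that $\nu\ge\eps\sigma$. Lemma~\ref{lem:flat} then gives
\begin{equation}\label{eq:dense}
\beta(\chi)\le\frac1{\eps k}\le\frac{n^{2c}}n\qquad\text{for all }\chi.
\end{equation}

\subsection{Correlated Generators}
Let $U=\{g:K(g)\ge\eps\nu\}$ be the set of differences across which the residual vectors are correlated. Give each $s\in S\cap U$ the length $\ell_s=\min\{1,\delta(s)/\nu\}$. Both $S\cap U$ and these lengths are invariant under negation.

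\begin{claim}\label{clm:multiples}
If $s\in S\cap U$ and $t$ is a positive integer with $t\ell_s\le1$, then $ts\in U$.
\end{claim}
\begin{proof}
This is clear for $t=1$. If $t\ge2$, then $\ell_s=\delta(s)/\nu$. By~\eqref{eq:K} and~\eqref{eq:triangle}, $K(ts)\ge\nu-t\delta(s)/2\ge\nu/2$.
\end{proof}

A family of group elements is \emph{dissociated} if all its subset sums are distinct. The next statement is a form of Chang's lemma.

\begin{lemma}\label{lem:chang}
Every dissociated family $\Lambda$ of elements of $U$ has size at most $D$.
\end{lemma}
\begin{proof}
Let $P(\chi)=\prod_{g\in\Lambda}(1+\frac\eps2\re\chi(g))$, which is positive. Write $\re\chi(g)=(\chi(g)+\chi(-g))/2$ and expand. No nontrivial combination of $\Lambda$ with coefficients in $\{0,\pm1\}$ vanishes, so $P$ has mean $1$ over a uniformly random character. By~\eqref{eq:dense} and Jensen's inequality, $\E_\beta\ln P\le2c\ln n$. On the other hand, $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, and $\E_\beta\re\chi(g)\ge\eps$ for $g\in U$. Hence $\E_\beta\ln P\ge|\Lambda|\eps^2/4$. It follows that $|\Lambda|\le8c\eps^{-2}\ln n=D$.
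\end{proof}

For a vector $t\in\N^{S\cap U}$ of nonnegative integers, its \emph{value} is $\sum_st_ss\in\Gamma$ and its \emph{length} is $\sum_st_s\ell_s$. Let $B_\rho$ be the set of values of vectors of length at most $\rho$. This is a ball in a shortest path metric, and $B_\rho=-B_\rho$.

\begin{lemma}\label{lem:ball}
$|B_{R+2}|\le\sqrt n$.
\end{lemma}
\begin{proof}
Order vectors by length, breaking ties lexicographically. This total order is preserved by addition. For each $g\in B_{R+2}$, take the least vector $t$ of value $g$. It exists because reducing the coordinates modulo $n$ keeps the value and does not increase the vector in this order. We will count these least vectors.

Distinct vectors $t',t''$ with $0\le t',t''\le t$ coordinatewise have distinct values. Otherwise, if $t''$ precedes $t'$, then $t-t'+t''$ has value $g$ and precedes $t$.

If $t_s=0$, put $j_s=0$. If $t_s\ge1$, let $j_s\ge1$ be the largest integer $j$ with
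\[
2^j-1\le t_s\qquad\text{and}\qquad2^{j-1}\ell_s\le1.
\]
Consider the family of all elements $2^is$ with $s\in S\cap U$ and $0\le i<j_s$. It lies in $U$ by Claim~\ref{clm:multiples}. Its subset sums are values of distinct vectors between $0$ and $t$, so it is dissociated. By Lemma~\ref{lem:chang}, $\sum_sj_s\le D$.

For $t_s\ge1$, write $t_s=2^{j_s+1}m_s+r_s$ with $0\le r_s<2^{j_s+1}$. By the maximality of $j_s$, either $t_s<2^{j_s+1}$ or $2^{j_s}\ell_s>1$. In both cases $m_s\le t_s\ell_s$, and so $\sum_sm_s\le R+2$.

Let $D_0=\lfloor D\rfloor$. There are at most $\binom{d+D_0}{D_0}$ choices for $(j_s)$. This choice fixes the support of $t$, which has size at most $D_0$. There are then at most $4^{D_0}$ choices for $(r_s)$ and at most $\binom{\lfloor R+2\rfloor+D_0}{D_0}$ for $(m_s)$. We have $\binom{a+b}b\le(e(1+a/b))^b$, and this bound increases with $a$ and $b$. Since $d$ and $R+2$ are at most $C\ln n$,
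\[
|B_{R+2}|\le\big(4e^2(1+C/\kappa)^2\big)^{\kappa\ln n}\le\sqrt n
\]
by~\eqref{eq:kappa}.
\end{proof}

\subsection{Rounding the Blocks}
Algorithm~\ref{alg:block} partitions $\Gamma$ into blocks so that correlated generators are rarely cut, and labels each block from its own local distribution.

\begin{program}[h]
\caption{$T=\textsc{Block-Round}(\pE)$.}\label{alg:block}
\textbf{Input:} A level $3k$ solution with $\nu\ge\eps\sigma$.\\
\textbf{Output:} A random set $T\subseteq\Gamma$.\\
\textbf{Procedure:}
\begin{enumerate}\itemsep=0pt
\item Choose $\rho$ uniformly from $[1,R+1]$ and a uniformly random ordering of $\Gamma$. Assign each $x$ to the first element of $x+B_\rho$. Vertices assigned to the same element form a block.
\item Independently choose $k$ random seed edges, and a labeling $\alpha$ of their endpoints $A$ from the local distribution.
\item Label each block independently, from its local distribution conditioned on $X_A=\alpha$. Return the set of vertices labeled $1$.
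\end{enumerate}
\end{program}

Each block lies in a translate of $B_\rho$, so it has at most $\sqrt n\le k$ vertices by Lemma~\ref{lem:ball}. The local distributions in Step 3 therefore exist. Let $\sep(g)$ be the probability that $x$ and $x+g$ lie in different blocks. It does not depend on $x$.

\begin{claim}\label{clm:sep}
For $s\in S\cap U$, we have $\sep(s)\le\eps\ell_s$.
\end{claim}
\begin{proof}
Write $\ell=\ell_s\le1$ and $F(\rho)=\ln|B_\rho|$. The vertices $0$ and $s$ share a block exactly when the first element of $B_\rho\cup(s+B_\rho)$ lies in $B_\rho\cap(s+B_\rho)$. The union is contained in $B_{\rho+\ell}$, and the intersection contains $B_{\rho-\ell}$. Given $\rho$, the vertices are thus separated with probability at most
\[
1-\frac{|B_{\rho-\ell}|}{|B_{\rho+\ell}|}\le F(\rho+\ell)-F(\rho-\ell).
\]
Since $F$ is nonnegative and nondecreasing, averaging over $\rho$ gives $\sep(s)\le2\ell F(R+2)/R$. By Lemma~\ref{lem:ball} this is at most $\eps\ell$.
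\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Fix the partition and $A$. Two vertices $x,y$ in the same block receive different labels with probability $\|X_x-X_y\|^2$. If they lie in different blocks, the probability is $\E_\alpha(p_x+p_y-2p_xp_y)$, which by~\eqref{eq:cov} equals $\|X_x-X_y\|^2+2\langle Y_x,Y_y\rangle$. The partition is independent of $A$, so
\begin{equation}\label{eq:block}
\E\,\delta_T(g)=\delta(g)+2\sep(g)K(g).
\end{equation}

Consider the numerator. If $s\in S\cap U$, Claim~\ref{clm:sep} gives $2\sep(s)K(s)\le2\eps\ell_s\nu\le2\eps\delta(s)$. If $s\in S\setminus U$, then $K(s)<\eps\nu$, and~\eqref{eq:K} gives $\delta(s)\ge2(1-\eps)\nu\ge\nu$. So again $2\sep(s)K(s)\le2\eps\delta(s)$. The mean numerator is therefore at most $(1+2\eps)\sigma\Phi^\ast$.

For the denominator, the bound on block sizes gives $\E_g(1-\sep(g))\le n^{-1/2}$. Recall that $\E_gK(g)\ge0$ and $K(g)\le\nu\le\sigma$. By~\eqref{eq:block}, the mean denominator is
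\[
\sigma+2\E_gK(g)-2\E_g\big[(1-\sep(g))K(g)\big]\ge\sigma-\frac{2\sigma}{\sqrt n}\ge(1-\eps)\sigma.
\]

Since $\sigma\ge1/n$, Claim~\ref{clm:ratio} shows that one run of Algorithm~\ref{alg:block} returns a set of sparsity $(1+O(\eps))\Phi^\ast$ with probability $\Omega(\eps/n)$. We keep the best of $O(n/\eps)$ runs. The total time is $n^{O(k)}=\exp(O(n^{1-c}\log n))$, which is $O(\exp(n^{1-c/2}))$. Rescaling $\eps$ and $c$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABS} S. Arora, B. Barak and D. Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM} 62(5), 2015.
\bibitem{ARV} S. Arora, S. Rao and U. Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM} 56(2), 2009.
\bibitem{BRS} B. Barak, P. Raghavendra and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
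\bibitem{BKMT} A. Basu, P. K. Kothari, R. Meka and S. Tudose. Optimal sparsifiers for Abelian Cayley graphs. arXiv:2607.08261, 2026.
\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34(2), 2005.
\bibitem{Chang} M.-C. Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.} 113(3), 2002.
\bibitem{DJRVZ} T. d'Orsi, C. Jones, J. Ruotolo, S. Vadhan and J. Zhang. Sparsest cut and eigenvalue multiplicities on low degree Abelian Cayley graphs. arXiv:2412.17115, 2024.
\bibitem{EO} F. Ebrahimnejad and S. Oveis Gharan. High-dimensional expanders, the sparsest cut problem, and Steurer's conjecture. arXiv:2606.00292, 2026.
\bibitem{FKV} A. Frieze, R. Kannan and S. Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. \emph{J. ACM} 51(6), 2004.
\bibitem{GS} V. Guruswami and A. K. Sinop. Approximating non-uniform sparsest cut via generalized spectra. \emph{SODA}, 2013.
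\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli and P. Tetali. Discrete curvature and Abelian groups. \emph{Canad. J. Math.} 68(3), 2016.
\bibitem{Las} J. B. Lasserre. An explicit equivalent positive semidefinite program for nonlinear 0-1 programs. \emph{SIAM J. Optim.} 12(3), 2002.
\bibitem{MT} P. Manurangsi and L. Trevisan. Mildly exponential time approximation algorithms for vertex cover, balanced separator and uniform sparsest cut. \emph{APPROX}, 2018.
\bibitem{NR} M. B. Nathanson and I. Z. Ruzsa. Polynomial growth of sumsets in Abelian semigroups. \emph{J. Th\'eor. Nombres Bordeaux} 14(2), 2002.
\bibitem{OAI} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, github.com/openai/math, September 2026.
\bibitem{OT} S. Oveis Gharan and L. Trevisan. ARV on Abelian Cayley graphs. \emph{In Theory} (blog), 2021.
\bibitem{Sta} G. Stamoulis. Integrality gap bounds for the Goemans--Linial SDP on finite Abelian Cayley graphs. arXiv:2609.05368, 2026.
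\end{thebibliography}
\end{document}
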